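\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Minimax trees with rewards]{Minimax trees with rewards: convergence, endogeny and optimal search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two-player games on random trees in which each edge carries an independent reward, and the payoff is the sum of the rewards along the line of play plus a terminal value. This is the incremental model of game-tree search. We assume that the rewards have a density.

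On the $d$-ary tree of depth $2n$, we show that the alpha-beta algorithm, with its moves ordered by a lookahead of fixed depth, finds the exact value after inspecting $O(d^n)$ nodes on average, provided that the rewards and terminal values have an exponential moment. This matches the lower bound of Knuth and Moore up to a constant factor. With a slowly growing lookahead, the optimal branching factor $\sqrt d$ is attained with no moment assumption.

The reason is that optimal play is determined near the root. On regular trees and a class of Galton-Watson trees, the value minus a linear term converges almost surely, and the best first move is eventually constant. For a general offspring distribution with mean $m$ and probability $p_1$ of a single child, satisfying a non-degeneracy condition, the best move can be found from the first few levels if $p_1m<1$. This can fail if $p_1m>1$.
\end{abstract}

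\maketitle

\section{Introduction}

This paper concerns the value of a game played on a random tree, and the amount of the tree one has to look at in order to find it.

A token starts at the root (level $0$), and two players take turns to move it to a child of its current node. Min moves at even levels and Max at odd levels. Play stops at level $2n$, where each node has a real payoff. The value of a node is then the minimum or the maximum of the values of its children, according to the player who moves there.

In the model of Pearl \cite{Pearl80}, the tree is $d$-ary and the payoffs are i.i.d.\ and continuous. The value converges to a constant, with fluctuations described by Ali Khan, Devroye and Neininger \cite{ADN}. Martin and Stasi\'nski \cite{MS} extended the theory to Galton-Watson trees. They asked when a good move can be found from the top of the tree, and more broadly which features of a game allow tree search to succeed.

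For exact search the benchmark is due to Knuth and Moore \cite{KM}. Every algorithm must inspect at least $d^n$ of the $d^{2n}$ leaves, and the alpha-beta algorithm needs only about $2d^n$ if it happens always to try the best move first. The \emph{branching factor} of an algorithm, that is, the growth rate of its expected cost per level, is therefore at least $\sqrt d$. Pearl's model is far from this bound. There alpha-beta has branching factor $q/(1-q)$, where $q^d+q=1$, and no algorithm does better \cite{Baudet, Pearl82, Tarsi}. This number is of order $d/\log d$. Game-playing programs do much better, by using shallow searches to decide which move to try first. Such a strategy is useless when the payoffs are independent.

The standard model with dependent payoffs is the \emph{incremental model}, studied by Fuller, Gaschnig and Gillogly \cite{FGG}, Newborn \cite{Newborn} and Nau \cite{Nau}. Each edge carries an independent reward, and the rewards are summed along the line of play. Nau found experimentally that deeper search gives better decisions in this model. The cost of search has been analysed only in limited cases; see the recent account in \cite[Section 7]{BBS}.

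We show that in the incremental model with continuous rewards, alpha-beta with a lookahead of fixed depth attains the Knuth--Moore bound up to a constant factor. The proof rests on an almost sure limit theorem for the value, which shows that the lookahead is reliable however deep the game is. We also answer the question of Martin and Stasi\'nski about the top of the tree for games with rewards, for non-degenerate offspring distributions.

The results on convergence and search are stated below. Section \ref{sec:examples} contains examples and open questions, and Section \ref{sec:endogeny} contains the result on endogeny. The proofs are in Sections \ref{sec:fronts}, \ref{sec:coupling} and \ref{sec:search}.

We first describe the closest earlier work on the value. Devroye and Kamoun \cite{DK} proved a law of large numbers for the incremental model on regular trees. For rewards uniform on $\{-1,1\}$, Angel, Ray and Spinka \cite{ARS} proved tightness for $d\ge2$, convergence in distribution for $d\geq3$, and almost sure convergence for $d\ge15$. Our theorems concern rewards with a density, and do not contain theirs.

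Several of our tools have precedents. The distribution function of the value obeys a recursion of bistable type. Travelling waves for such recursions are studied in \cite{Lui, FZ}, and our proof of convergence in distribution adapts the methods of Fife and McLeod \cite{FM} and Chen \cite{Chen}. The use of two coupled copies to study endogeny comes from Aldous and Bandyopadhyay \cite{AB}, and linearised versions appear in \cite{Warren, JPS}. Lemma \ref{lem:cutoff} is a robust form of the analysis of perfectly ordered trees in \cite{KM}. Counting nearly optimal lines of play, as in Lemma \ref{lem:regret}, is an idea used in another setting by W\"astlund \cite{Wastlund}.

\subsection{Main results}
Take a Galton-Watson tree with offspring distribution $p_1,p_2,\dots$ on $\{1,2,\dots\}$, with finite mean $m$ and generating function $G$. As in \cite{MS}, put
\[
R(x)=1-G(x),\qquad f(x)=R(R(x)).
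\]
The edges carry i.i.d.\ rewards with law $\nu$, and $X$ denotes a generic reward. \emph{Throughout the paper, $\nu$ has a density.} Let $S(u)$ be the sum of the rewards on the path from the root to $u$. The nodes at even levels carry i.i.d.\ terminal values $Z_u$, independent of everything else. Their law is arbitrary, and may be the point mass at $0$.

In the game of depth $2n$, the payoff at a node $u$ of level $2n$ is $S(u)+Z_u$. Write $W_{2n}$ for the value of the root. The games of all depths are defined on the same tree with the same rewards, and
\begin{equation}\label{eq:rde}
W_{2n}\stackrel{d}{=}\min_{1\le i\le M}\Big(X_i+\max_{1\le j\le M_i}\big(X_{ij}+W^{(i,j)}_{2n-2}\big)\Big),
\end{equation}
where $M$ and the $M_i$ have the offspring distribution, and all the variables on the right are independent.

The function $f$ is an increasing $C^1$ bijection of $[0,1]$, with $f'(0)=f'(1)=p_1m$. We call the offspring distribution \emph{non-degenerate} if $f'(x)\ne1$ at every fixed point $x\in[0,1]$. We call it \emph{bistable} if in addition $p_1m<1$ and $f$ has just one fixed point in $(0,1)$. Regular trees are bistable.

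\begin{theorem}\label{thm:conv}
Suppose the offspring distribution is bistable. There are a constant $\gamma$ and a random variable $W_\infty$, which is a function of the tree and the rewards and has a continuous distribution function, with the following property. For every law of the terminal values there is a constant $a$ such that
\[
W_{2n}-\gamma n\to W_\infty+a\quad\text{almost surely}.
\]
Almost surely, the optimal first move is the same for all large $n$, and this move is a function of the tree and the rewards alone.
\end{theorem}

No moment condition is imposed on the rewards or the terminal values.

Now let the tree be $d$-ary, with $d\ge2$, and fix the depth $2n$. Write $Y(u)$ for the minimax value of a node $u$, computed from the payoffs $S+Z$. The alpha-beta algorithm explores the tree depth first, taking the children of each node in some order. Consider all the nodes $w$ which are earlier siblings, in this order, of $u$ or of an ancestor of $u$. Let $\alpha(u)$ be the largest $Y(w)$ among those with a Max parent, and $\beta(u)$ the smallest among those with a Min parent, where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. The algorithm returns $W_{2n}$ exactly, whatever the order, and
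\begin{equation}\label{eq:visit}
u\text{ is visited if and only if }\alpha(u)<\beta(u);
\end{equation}
see \cite{KM, Baudet}.

For $h<n$, let $\hat Y_h$ be the minimax values in the game stopped at level $2h$ with payoff $S$. For $h\ge n$, put $\hat Y_h=Y$. In \emph{alpha-beta with lookahead $k$}, a visited node at level $2i$ or $2i+1$ computes $\hat Y_{i+k}$ for its children by exhaustive search, and takes the children in that order, best first for the player who moves. The algorithm needs no knowledge of the distributions. Let $T_{n,k}$ be the total number of inspections of nodes, including those made during the lookaheads.

\begin{theorem}\label{thm:search}
Suppose $p_d=1$ for some $d\ge2$.
\begin{itemize}
\item[(a)] If $k(n)\to\infty$ and $k(n)/n\to0$, then
\[
\big(\E T_{n,k(n)}\big)^{1/(2n)}\to\sqrt d\quad\text{as }n\to\infty.
\]
\item[(b)] Suppose $\E e^{\kappa_0|X|}$ and $\E e^{\kappa_0|Z|}$ are finite for some $\kappa_0>0$. Then for every sufficiently large $k$ there is a constant $C_k$ such that
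\[
d^n\le\E T_{n,k}\le C_k\,d^n\quad\text{for all }n.
\]
\end{itemize}
\end{theorem}

The lower bound holds for every algorithm that is correct for all real inputs. Indeed, each strategy of Max can lead to $d^n$ leaves. If fewer than $d^n$ leaves have been inspected, the remaining terminal values can be chosen so as to make the value arbitrarily negative.

\section{Examples, discussion and open questions}\label{sec:examples}

For the $d$-ary tree, $f'(0)=0$, and the only fixed point of $f$ in $(0,1)$ is the root $q$ of $q^d+q=1$ \cite{Pearl80}. Since $q<d/(d+1)$, we have $f'(q)=(d(1-q)/q)^2>1$. So the tree is bistable. So is any offspring distribution $(p_i')$ for which $\sum_i i|p_i'-p_i|$ is small enough, since its function $f$ is $C^1$-close to that of the regular tree.

Take uniform terminal values and rewards $\eps X$, with $X$ Gaussian or uniform. For $\eps=0$ this is Pearl's model, and the optimal branching factor on the binary tree is $1.618\ldots$. For every $\eps>0$ it is $\sqrt2$, by Theorem \ref{thm:search}. The lookahead required depends on $\eps$, and our proof gives no useful bound on it.

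Some smoothness of the rewards is needed in Theorem \ref{thm:conv}. If $W_{2n}$ is an integer and $\gamma$ is not, then $W_{2n}-\gamma n$ cannot converge in distribution. This happens for some Bernoulli rewards, because the speed varies continuously with the parameter \cite{DK}.

We leave several questions open.
\begin{itemize}
\item[(1)] Does the optimal first move converge almost surely when $p_1m<1$ and $f$ has several unstable fixed points?
\item[(2)] What happens for degenerate offspring distributions, such as the geometric ones, for which $f$ is the identity \cite{MS}?
\item[(3)] What is the optimal branching factor on a Galton-Watson tree? On a regular tree, how small is it for algorithms that may exploit a known bound on the rewards and terminal values?
\end{itemize}

\section{Endogeny}\label{sec:endogeny}

Without rewards, the stationary win/loss process attached to a fixed point $x\in(0,1)$ of $f$ is determined by the tree if and only if $f'(x)\le1$ \cite{MS}. Thus each unstable fixed point obstructs endogeny. With rewards, the unstable fixed points inside $(0,1)$ cause no obstruction, and only the endpoints matter.

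Consider a player who sees the tree and the rewards down to level $2k$, and has to choose the first move in the game of depth $2n$, where $n\ge k$. The optimal move is almost surely unique. Let $e(k,n)$ be the smallest achievable probability of choosing a different one. Let $W'_{2n}$ be the value of a second game, which has the same tree and rewards down to level $2k$, with everything else resampled independently.

\begin{theorem}\label{thm:endogeny}
\leavevmode
\begin{itemize}
\item[(a)] Suppose the offspring distribution is non-degenerate and $p_1m<1$. Then for every $\nu$, every terminal law and every $\eps>0$,
\[
\lim_{k\to\infty}\sup_{n\ge k}\P\big(|W_{2n}-W'_{2n}|>\eps\big)=0
\quad\text{and}\quad
\lim_{k\to\infty}\sup_{n\ge k}e(k,n)=0.
\]
\item[(b)] Suppose the offspring distribution has finite variance and $p_1m>1$. Then for every $\nu$ there is a terminal law for which
\[
\inf_{k\ge1}\liminf_{n\to\infty}e(k,n)>0.
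\]
\end{itemize}
\end{theorem}

Part (a) allows any number of fixed points. As observed in \cite{MS}, $p_1m>1$ is the condition under which, with positive probability, a player can leave the opponent with forced moves for ever.

\section{Proofs: fronts and convergence in distribution}\label{sec:fronts}

In this section the offspring distribution is non-degenerate and $p_1m<1$. The fixed points of $f$ are then
\[
0=x_0<q_1<x_1<\dots<q_J<x_J=1,\qquad f'(x_i)<1<f'(q_i).
\]
For measurable $\phi:\R\to[0,1]$ define
\[
K\phi(t)=\E\phi(t-X),\qquad\Phi\phi=R\big(KR(K\phi)\big).
\]
By \eqref{eq:rde}, the functions $F_n(t)=\P(W_{2n}\le t)$ satisfy $F_{n+1}=\Phi F_n$. We call such a sequence of distribution functions an \emph{orbit}. Constants below may depend on the orbit, but not on $n$.

The map $\Phi$ preserves order, commutes with translations, and acts as $f$ on constants. It is continuous under pointwise convergence, and $m^2$-Lipschitz in the supremum norm $\|\cdot\|$. Let $\omega$ be the modulus of continuity of the distribution function of $\nu$. Then $F_n$ has modulus of continuity at most $m^2\omega$ for all $n\ge1$.

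For non-decreasing $\phi$ we have $K\phi(t)\ge\phi(t-b)-\P(X>b)$, with a similar upper bound. Using each bound twice gives
\begin{equation}\label{eq:onestep}
f(\phi(t-2b))-2m^2\P(X>b)\le\Phi\phi(t)\le f(\phi(t-2a))+2m^2\P(X<a)
\end{equation}
for all $a,b$. Hence for each $j$ and $\delta>0$ there is $A$ such that, for all non-decreasing $\phi$,
\begin{equation}\label{eq:transport}
f^j(\phi(t-A))-\delta\le\Phi^j\phi(t)\le f^j(\phi(t+A))+\delta.
\end{equation}

Put $G_0(z)=G(z)-p_1z$, which is increasing and positive on $(0,1]$. Comparing power series term by term, for $y,z\ge0$ with $y+z\le1$,
\begin{equation}\label{eq:convex}
G(y+z)-G(y)\ge G'(y)z+G_0(z)\ge G(z).
\end{equation}
Together with Jensen's inequality this gives, for $\phi\ge\psi$,
\begin{equation}\label{eq:smp}
\Phi^j\phi-\Phi^j\psi\ge G^{2j}\big(K^{2j}(\phi-\psi)\big),
\end{equation}
where $G^{2j}$ is the $2j$-fold iterate of $G$.

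\subsection{The fronts have bounded width}
Let $Q_n(u)=\inf\{t:F_n(t)\ge u\}$.

\begin{lemma}\label{lem:width}
If $x_{i-1}<u<u'<x_i$, then $\sup_n\big(Q_n(u')-Q_n(u)\big)<\infty$.
\end{lemma}

\begin{proof}
Write $q=q_i$ and $\xi=f'(q)>1$. Let $\Sigma$ be a sum of $2k$ independent rewards. The concentration function of a non-degenerate random walk tends to zero, so we may choose $k$ with $\xi^k>3$ and $\sup_t\P(t<\Sigma\le t+1)<1/3$. Choose $a$ with $\P(\Sigma\le a)=1/3$. Then $\P(\Sigma>a+1)>1/3$.

For bounded $g$ we have $\Phi^k(q+\eta g)=q+\eta\xi^kK^{2k}g+o(\eta)$ as $\eta\to0$. So for some small $\eta>0$, with $q\pm\eta\in(x_{i-1},x_i)$,
\[
\Phi^k\big(q+\eta\one_{[0,\infty)}\big)(a)>q+\eta,\qquad
\Phi^k\big(q-\eta\one_{(-\infty,0)}\big)(a+1)<q-\eta.
\]
By continuity under pointwise convergence, there are $\eps\in(0,\eta)$ and $T$ such that these two inequalities still hold for the respective functions
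\begin{align*}
\phi_+&=(q-\eps)\one_{[-T,0)}+(q+\eta)\one_{[0,\infty)},\\
\phi_-&=(q-\eta)\one_{(-\infty,0)}+(q+\eps)\one_{[0,T]}+\one_{(T,\infty)}.
\end{align*}
Put $y_n^\pm=Q_n(q\pm\eta)$ and $\Delta_n=y_n^+-y_n^-$. For each $n$ there are two cases.

Suppose that $F_n(y_n^+-T)\ge q-\eps$ and $F_n(y_n^-+T)\le q+\eps$. Then $F_n(y_n^++\cdot)\ge\phi_+$ and $F_n(y_n^-+\cdot)\le\phi_-$. Hence $y^+_{n+k}\le y_n^++a$ and $y^-_{n+k}\ge y_n^-+a+1$, so $\Delta_{n+k}\le\Delta_n-1$.

Otherwise there is $y$ with $F_n(y)\le q-\eps$ and $F_n(y+T+1)\ge q+\eps$. Fix $j$ with $f^j(q-\eps)<q-\eta$ and $f^j(q+\eps)>q+\eta$. By \eqref{eq:transport}, $\Delta_{n+j}$ is at most a constant.

It follows that $\Delta_n$ is bounded along a sequence of times with gaps at most $\max(j,k)$. For all large $r$ we have $f^r(q-\eta)<u$ and $f^r(q+\eta)>u'$. Every large $n$ can be reached from a time in the sequence in a number of steps which is large enough for this, but bounded. Another application of \eqref{eq:transport} completes the proof.
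\end{proof}

Let $c_n^i=Q_n(q_i)$ be the position of the $i$th \emph{front}, and let $\cC_n=\{c_n^1,\dots,c_n^J\}$. By Lemma \ref{lem:width}, for each $\eps>0$ there is $B$ such that for all $n$,
\begin{gather}
|F_n(t)-x_l|\le\eps\quad\text{if }\dist(t,\cC_n)>B,\text{ where }l=\#\{i:c_n^i<t\},\label{eq:flat}\\
\P\big(\dist(W_{2n},\cC_n)>B\big)\le\eps.\label{eq:tight}
\end{gather}

Next we bound the speed of the fronts. Take $u\in(q_i,x_i)$, so that $f(u)>u$. Since $\nu$ has no atoms, there is $b$ strictly below the supremum of its support with $2m^2\P(X>b)\le f(u)-u$. By \eqref{eq:onestep}, $Q_{n+1}(u)\le Q_n(u)+2b$. We argue in the same way with $u\in(x_{i-1},q_i)$, and apply Lemma \ref{lem:width}. This gives $a<b$ in the interior of the convex hull of the support of $\nu$, and a constant $C$, such that
\begin{equation}\label{eq:speed}
2ja-C\le c^i_{n+j}-c^i_n\le2jb+C\quad\text{for all }n,j,i.
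\end{equation}

\begin{lemma}\label{lem:spread}
For each $B$ there are $j$ and $c>0$ such that for all $n$, $i$ and measurable $g\ge0$,
\[
K^{2j}g(t)\ge c\int_{c_n^i-B}^{c_n^i+B}g(y)\,dy\quad\text{whenever }|t-c^i_{n+j}|\le B.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:speed}, it is enough to find $j$ for which $\nu^{*2j}$ dominates a positive multiple of Lebesgue measure on $[2ja-C-2B,\,2jb+C+2B]$.

Choose $a'<a$ and $b'>b$ in the support of $\nu$. The convolution of two bounded integrable functions is continuous. Truncating the density, we see that $\nu*\nu$ dominates a multiple of Lebesgue measure on some interval. Hence, for some $r$, so does $\nu^{*2r}$ on an interval of length $b'-a'+2$, with midpoint $z$ say.

A sum of $2j-2r$ further rewards has positive probability of lying within distance $1$ of any given point $(2j-2r)a'+h(b'-a')$, for $h=0,\dots,2j-2r$. So $\nu^{*2j}$ dominates a multiple of Lebesgue measure on $z+[(2j-2r)a',(2j-2r)b']$. For large $j$ this contains the required interval.
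\end{proof}

For $\phi,\psi:\R\to[0,1]$, define a positive linear operator by
\[
L_{\phi,\psi}\,g=G'\big(KR(K\psi)\big)\cdot K\big[G'(K\phi)\cdot Kg\big].
\]
Then $L_{\phi,\psi}1\le m^2$, and $L_{\phi,\phi}$ is the derivative of $\Phi$ at $\phi$. The next lemma says that $F_n$ is steep near the fronts, and that $\Phi$ contracts away from them.

\begin{lemma}\label{lem:nearfar}
\leavevmode
\begin{itemize}
\item[(a)] For each $B$ there are $n_0$, $c>0$ and $\tau\geq1$ such that $F_n(t+s)-F_n(t)\ge cs^\tau$ whenever $n\ge n_0$, $0<s\le1$ and $\dist(t,\cC_n)\le B$.
\item[(b)] There are $\rho\in(0,1)$, $\theta_0>0$ and $B_0$ such that $L_{\phi,\psi}1(t)\le\rho$ whenever $\dist(t,\cC_{n+1})>B_0$ and both $\phi$ and $\psi$ lie between $F_n(\cdot-1)-\theta_0$ and $F_n(\cdot+1)+\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:width}, we may enlarge $B$ so that $\P(|W_{2n}-c_n^i|\le B-1)$ is bounded below, uniformly in $n$ and $i$. Then the integral of $F_n(\cdot+s)-F_n$ over $[c_n^i-B,c_n^i+B]$ is at least a constant times $s$. Apply Lemma \ref{lem:spread} and \eqref{eq:smp}, and note that $G^{2j}(z)$ is bounded below by a constant times a power of $z$.

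(b) Choose $\rho$ with $\max_lf'(x_l)<\rho<1$. For constant functions, $L_{x,x}1=f'(x)$. Since $G'$ is continuous on $[0,1]$, there are $\eps>0$ and $A$ such that $L_{\phi,\psi}1(t)\le\rho$ whenever $\phi$ and $\psi$ are within $\eps$ of the same $x_l$ on $[t-A,t+A]$. Take $\theta_0=\eps/2$, and use \eqref{eq:flat} together with \eqref{eq:speed} for $j=1$.
\end{proof}

Let $\psi$ be a translate of $F_n$ by at most $1$, and let $0\le\theta\le\theta_0$. Integrating the derivative of $\Phi$ along the segment from $\psi$ to $\max(\phi,\psi)$, we obtain from part (b) that
\begin{equation}\label{eq:far}
\phi\le\psi+\theta\quad\Longrightarrow\quad\Phi\phi(t)\le\Phi\psi(t)+\rho\theta\quad\text{if }\dist(t,\cC_{n+1})>B_0.
\end{equation}
The corresponding lower bound holds if $\phi\ge\psi-\theta$.

\subsection{Convergence to a travelling wave}

\begin{lemma}\label{lem:stable}
For each $\delta>0$ there are $\theta>0$ and $n_0$ such that, if $n\ge n_0$ and $\phi\le F_n+\theta$, then
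\[
\Phi^j\phi\le F_{n+j}(\cdot+\delta)+\rho^j\theta\quad\text{for all }j.
\]
Similarly, $\phi\ge F_n-\theta$ implies $\Phi^j\phi\ge F_{n+j}(\cdot-\delta)-\rho^j\theta$.
\end{lemma}

\begin{proof}
Take $n_0,c,\tau$ from Lemma \ref{lem:nearfar}(a) with $B=B_0+1$. Let $\theta$ be small and put $s=(m^2\theta/c)^{1/\tau}$. Within distance $B_0$ of $\cC_{n+1}$ we have $\Phi\phi\le F_{n+1}+m^2\theta\le F_{n+1}(\cdot+s)$. Elsewhere \eqref{eq:far} applies. So $\Phi\phi\le F_{n+1}(\cdot+s)+\rho\theta$ everywhere. Now iterate, using translation invariance. The total shift is at most $s\sum_{j\ge0}\rho^{j/\tau}$, which is less than $\delta$ for small $\theta$. The lower bound is proved in the same way.
\end{proof}

\begin{proposition}\label{prop:wave}
Suppose $J=1$. There are a constant $\gamma$ and a continuous distribution function $U$ such that $\Phi U=U(\cdot-\gamma)$. Every orbit satisfies $\|F_n(\cdot+\gamma n)-U(\cdot-a)\|\to0$ for some $a$.
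\end{proposition}

\begin{proof}
We first show that for any two orbits $(F_n)$ and $(H_n)$ there is $\sigma$ with
\begin{equation}\label{eq:merge}
\|H_n-F_n(\cdot+\sigma)\|\to0.
\end{equation}
Write $c_n$ for the position of the front of $F_n$. Define
\begin{align*}
\sigma^+&=\inf\big\{\sigma:\|(H_n-F_n(\cdot+\sigma))_+\|\to0\big\},\\
\sigma^-&=\sup\big\{\sigma:\|(F_n(\cdot+\sigma)-H_n)_+\|\to0\big\}.
\end{align*}
Both sets are non-empty by Lemma \ref{lem:stable}, since at a fixed time any distribution function lies between $F_n(\cdot-\sigma)-\theta$ and $F_n(\cdot+\sigma)+\theta$ for large $\sigma$. By Lemma \ref{lem:nearfar}(a), $\sigma^-\le\sigma^+$, so both are finite. Both are attained, by equicontinuity. Translating $(H_n)$, we may assume that $\sigma^+=0$. Put $g_n=F_n-H_n$, so that $g_n\ge-o(1)$ uniformly.

If $\liminf\|g_n\|=0$, then Lemma \ref{lem:stable} gives $\sigma^-\ge-\delta$ for every $\delta>0$, and \eqref{eq:merge} follows.

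Otherwise there is $\eps>0$ such that, for every large $n$, $g_n(y_n)\ge2\eps$ at some point $y_n$. Then $F_n(y_n)\ge2\eps$, and $F_n(y_n+\sigma^-)\le H_n(y_n)+o(1)\le1-\eps$. So $y_n-c_n$ is bounded, by Lemma \ref{lem:width}. By equicontinuity there is $B\ge B_0$ such that the integral of $(g_n)_+$ over $[c_n-B,c_n+B]$ is bounded below. Apply \eqref{eq:smp} and Lemma \ref{lem:spread} to $F_n\ge\min(F_n,H_n)$, noting that $\min(F_n,H_n)$ is within $o(1)$ of $H_n$. We obtain $c>0$ such that $g_n\ge c$ on $[c_n-B,c_n+B]$ for all large $n$.

Choose $\delta\in(0,1)$ with $m^2\omega(\delta)<\min(c,\theta_0)$, and put $\theta_n=\|(H_n-F_n(\cdot-\delta))_+\|$. For all large $n$ we have $\theta_n\le\theta_0$, and $H_n\le F_n(\cdot-\delta)$ on $[c_n-B,c_n+B]$. So \eqref{eq:far} gives $\theta_{n+1}\le\rho\theta_n$. Then $\theta_n\to0$, contradicting $\sigma^+=0$. This proves \eqref{eq:merge}.

Taking $H_n=F_{n+1}$ gives $\gamma$ with $\|\Phi F_n-F_n(\cdot-\gamma)\|\to0$. The functions $F_n(\cdot+c_n)$ are tight and equicontinuous, so a subsequence converges uniformly to a continuous distribution function $U$. It satisfies $\Phi U=U(\cdot-\gamma)$. Finally, apply \eqref{eq:merge} to an arbitrary orbit and the orbit $U(\cdot-\gamma n)$.
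\end{proof}

\section{Proofs: endogeny and almost sure convergence}\label{sec:coupling}

Consider two games with the same tree and rewards. Their terminal values form i.i.d.\ pairs, independent of the tree and rewards above them. The two members of a pair may be dependent. Let $V_r$ and $V_r'$ be the values of the two games when the depth is $2r$.

\begin{lemma}\label{lem:couple}
Under the assumptions of Section \ref{sec:fronts}, let $(F_n)$ be an orbit and let $s\in(0,1]$. There are $\delta>0$, $\lambda<1$, $C$ and $n_0$ with the following property. If $n\ge n_0$, and the distribution functions of $V_r$ and $V'_r$ are uniformly within $\delta$ of $F_{n+r}$ for $0\le r<k$, then
\[
\P(V_k+s\le t<V'_k)\le C\lambda^k\quad\text{for all }t.
\]
\end{lemma}

\begin{proof}
Let $b_r(t)=\P(V_r+s\le t<V_r')$. Let $\phi_r$ and $\psi_r$ be the distribution functions of $V_r+s$ and $V_r'$. Say that a node is discrepant if its first value plus $s$ is at most $t$ and its second value exceeds $t$, where values include the rewards on the path from the root. A discrepant Max node has a discrepant child, and all its other children have first value at most $t-s$. A discrepant Min node has a discrepant child, and all its other children have second value greater than $t$. Two union bounds give
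\begin{equation}\label{eq:blinear}
b_{r+1}\le L_{\phi_r,\psi_r}b_r.
\end{equation}

We now construct a strict supersolution. Put $\phi=F_n(\cdot-s)$ and $\psi=F_n$, and write $w_n=\psi-\phi$ and $L_n=L_{\phi,\psi}$. Let $y=KR(K\psi)$ and $z=K[G(K\psi)-G(K\phi)]$. Then
\[
w_{n+1}=G(y+z)-G(y)\le mz,
\]
and $z\ge K[G'(K\phi)Kw_n]$ by convexity. So \eqref{eq:convex} gives
\begin{equation}\label{eq:gain}
L_nw_n\le G'(y)z\le w_{n+1}-G_0(w_{n+1}/m).
\end{equation}
By Lemma \ref{lem:nearfar}(a), there is $c>0$ such that $w_{n+1}\ge c$ within distance $B_0$ of $\cC_{n+1}$, for $n\ge n_0$. Let $\theta=G_0(c/m)/m^2\in(0,1]$. In this region \eqref{eq:gain} gives $L_n(w_n+\theta)\le w_{n+1}$. Outside it, Lemma \ref{lem:nearfar}(b) applies. Hence everywhere
\[
L_n(w_n+\theta)\le w_{n+1}+\rho\theta.
\]

Since $G'$ is uniformly continuous, we may choose $\delta$ so that $L_{\phi_r,\psi_r}-L_{n+r}$ has operator norm at most $(1-\rho)\theta/4$. As $w_n+\theta\le2$, it follows that
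\[
L_{\phi_r,\psi_r}(w_{n+r}+\theta)\le w_{n+r+1}+\theta-\tfrac12(1-\rho)\theta\le\lambda\,(w_{n+r+1}+\theta),
\]
with $\lambda=1-(1-\rho)\theta/4$. Since $b_0\le(w_n+\theta)/\theta$, induction using \eqref{eq:blinear} gives $b_k\le2\lambda^k/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endogeny}(a)]
Apply Lemma \ref{lem:couple} to the first $k-n_0$ rounds, where a round consists of two levels. As terminal pairs, take the values of the two subgames at each node of level $2(k-n_0)$. The distribution functions then lie exactly on the orbit, so
\[
\P(W_{2n}+s\le t<W'_{2n})\le C\lambda^{k-n_0}\quad\text{for all }t\text{ and }n\ge k.
\]
If $W'_{2n}>W_{2n}+2s$, this event occurs for some $t\in s\Z$ within distance $2$ of $W_{2n}$. By \eqref{eq:tight}, outside an event of arbitrarily small probability only a bounded number of values of $t$ need be considered. With symmetry, this proves the first statement.

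Apply that statement to the subgames at level $2$. It shows that, for large $k$ and with high probability, the value of each child of the root differs by at most $\eps$ between the two games. Two given children have values within $2\eps$ of each other with probability at most $\omega(4\eps)$. So the two games have the same optimal first move with probability tending to $1$ as $k\to\infty$, uniformly in $n$. The player can resample the unseen part of the game and play the optimal move of the resampled game.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Translate the wave $U$ of Proposition \ref{prop:wave} so that $a=0$ for zero terminal values. Let $\overline W_n=W_{2n}-\gamma n-a$, and let $\overline W^0_n$ be the same quantity for zero terminal values. Fix $s\in(0,1]$, and take $\delta$ from Lemma \ref{lem:couple} for the orbit $U(\cdot-\gamma n)$. Choose $r_0$ so that the distribution functions of $\overline W_r$ and $\overline W_r^0$ are within $\delta$ of $U$ for $r\ge r_0$.

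For $n'\ge n\ge r_0$, apply the lemma to the first $n-r_0$ rounds. The terminal pairs are the values of the subgames of the two games, shifted by suitable constants. For all $t$ we obtain
\begin{equation}\label{eq:cauchy}
\P\big(\overline W_n+s\le t<\overline W^0_{n'}\big)+\P\big(\overline W^0_{n'}+s\le t<\overline W_n\big)\le C'\lambda^n.
\end{equation}
When $Z=0$, this and tightness show that $(\overline W_n^0)$ is Cauchy in probability. Its limit $W_\infty$ is a function of the tree and the rewards, with distribution function $U$.

Since $U$ is continuous, we may let $n'\to\infty$ in \eqref{eq:cauchy}, replacing $\overline W^0_{n'}$ by $W_\infty$. The Borel--Cantelli lemma, applied for all rational $s$ and $t$, gives $\overline W_n\to W_\infty$ almost surely.

After a common centring, the values of the children of the root converge almost surely to $X_i+\max_j(X_{ij}+W^{(i,j)}_\infty)$. These limits are almost surely distinct, so the minimising child is eventually the one with the smallest limit.
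\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endogeny}(b)]
Let $u_0>0$ be small and put $u_j=f^{-j}(u_0)$. Since $f'(0)>1$, we have $\sum_ju_j=O(u_0)$.

First consider the game without rewards in which each node at level $2n$ has value $0$ with probability $u_n$, and value $1$ otherwise. A node at level $2j$ then has value $0$ with probability $u_j$. Take two copies sharing the first $2k$ levels of the tree. Let $b_j$ be the probability that a node at level $2j$ has values $(0,1)$ in the two copies. Then $b_k=u_k(1-u_k)$.

Let $j<k$ and $u=u_{j+1}$. The corresponding probability at level $2j+1$ is
\[
b_j'=G(u)-G(u-b_{j+1})\in[p_1b_{j+1},u],
\]
and
\[
b_j=G(1-G(u))-G(1-G(u)-b'_j)\ge G'(1-2u)\,p_1b_{j+1}.
\]
On the other hand, $u_j\le mG(u)\le m(p_1+u)u$. As $G''(1)<\infty$, we get $b_j/u_j\ge(1-Cu_{j+1})\,b_{j+1}/u_{j+1}$. If $u_0$ is small enough, then $b_1\ge u_1/2$ for all $n\ge k\ge1$, and so $b'_0\ge c:=p_1u_1/2$.

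Choose $r\ge2$ with $p_r>0$. With probability at least $p_rc^r$, the root has $r$ children, the first has values $(0,1)$, and all the others have values $(1,0)$.

Now restore the rewards. Choose $0=A_0<A_1<\cdots$ so that, with probability at least $1-1/n$, all nodes $w$ at level $2n$ have $|S(w)|<(A_n-A_{n-1})/2$. Let $Z$ take values in $\{-A_0,-A_1,\dots\}$, with $\P(Z\le-A_n)=u_n$ for $n\ge1$. In the game of depth $2n$, label a leaf $0$ if $Z\le-A_n$, and $1$ otherwise. With probability $1-o(1)$, every leaf labelled $0$ has a smaller payoff than every leaf labelled $1$. So the two copies have different optimal first moves with probability at least $p_rc^r-o(1)$. Any rule based on their common part is wrong in one of them, and therefore $e(k,n)\ge p_rc^r/2-o(1)$.
\end{proof}

\section{Proof of the search result}\label{sec:search}

From now on the tree is $d$-ary. Almost surely the values $Y$ at any given level are distinct. Let $N$ be the number of nodes visited in the sense of \eqref{eq:visit}. Then $T_{n,k}\le d^{2k+1}N$.

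The difficulty is that the lookahead reads the subtree which is about to be searched, so the decision to visit a node is correlated with the cost of searching below it. We remove this dependence by counting the nodes which could be visited for \emph{some} choice of their own subtree.

\subsection{Blocked nodes}
Consider a descending path $u_0,u_1,\dots,u_{2\ell}=v$, with $u_0$ at an even level. Call the descendants of $u_0$ at the level of $v$ the \emph{bottom nodes}. Let $Y^+(u_i)$ and $Y^-(u_i)$ be the minimax values obtained when $Y(v)$ is replaced by $+\infty$ and by $-\infty$.

For $i<2\ell$, a Min node $u_i$ is \emph{blocked} if it has a child $w\ne u_{i+1}$ with $Y(w)<Y^-(u_{i+1})$. A Max node $u_i$ is blocked if it has a child $w\neq u_{i+1}$ with $Y(w)>Y^+(u_{i+1})$. The path is \emph{live} if it has no blocked Min node, or no blocked Max node. None of this depends on the subtree of $v$.

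\begin{lemma}\label{lem:live}
At most $(4\ell+2)d^{\ell+2}$ of the $d^{2\ell}$ paths of length $2\ell$ from $u_0$ are live.
\end{lemma}

\begin{proof}
Consider a path with no blocked Min node. Let $r\in\{0,\dots,2\ell\}$ be the least index with $Y^-(u_r)<Y(u_r)$. At each Min node $u_i$ with $i\le r-2$ we have $Y^-(u_{i+1})=Y(u_{i+1})$, so $u_{i+1}$ is the unique best child. Given $r$, there are therefore at most $d^{r/2+1}$ choices for $u_r$.

Given $u_r$, fix an optimal strategy for Max starting from $u_r$. It must be able to lead to $v$, since otherwise lowering $Y(v)$ would not lower the value of $u_r$. This leaves at most $d^{\ell-r/2+1}$ choices for $v$. Sum over $r$, and treat paths with no blocked Max node symmetrically.
\end{proof}

Let $k\ge\ell$. Define $\cG$ to be the event that each of the functions $\hat Y_h$ used for ordering at $u_0,\dots,u_{2\ell-1}$ ranks the bottom nodes other than $v$ in the same order as $Y$. This event also does not depend on the subtree of $v$.

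\begin{lemma}\label{lem:cutoff}
On $\cG$, the best child of each blocked node $u_i$ comes before $u_{i+1}$ in the search order. If moreover the path is not live, then $v$ is not visited.
\end{lemma}

\begin{proof}
Let $u_i$ be a blocked Min node and $w_i$ its best child. The inequality $Y(w_i)<Y^-(u_{i+1})$ depends only on the ranking of the bottom nodes other than $v$. So on $\cG$ it holds for the lookahead values too, and $\hat Y_h(w_i)<\hat Y_h(u_{i+1})$ by monotonicity. Max nodes are symmetric.

If the path is not live, choose a blocked Min node $u_i$ and a blocked Max node $u_j$ with no blocked node between them. By symmetry assume that $i<j$. Then $Y^+(u_j)=Y^-(u_j)=Y(w_j)$. If $Y^+$ and $Y^-$ agree at the successor of an unblocked node, they take the same common value at that node. Hence $Y^-(u_{i+1})=Y(w_j)$, and
\[
\beta(v)\le Y(w_i)<Y(w_j)\le\alpha(v).\qedhere
\]
\end{proof}

For fixed $\ell$,
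\begin{equation}\label{eq:good}
\P(\cG^c)\to0\quad\text{as }k\to\infty,\text{ uniformly in }n\text{ and in the path}.
\end{equation}
Indeed, each relevant $\hat Y_h$ either equals $Y$, or has $h<n$. In the second case both the lookahead and the true game continue for at least $k-\ell$ rounds below the bottom nodes. By Theorem \ref{thm:conv}, up to constants common to all bottom nodes $w$, both $\hat Y_h(w)$ and $Y(w)$ are then close in probability to $S(w)+W_\infty^{(w)}$, where $W_\infty^{(w)}$ is the limit for the subtree of $w$. The joint law of the differences between these limits depends only on $\ell$, and the differences are almost surely non-zero.

\subsection{The branching factor}
Fix $\ell\ge3$ and a path $u_0,u_1,\dots$ from the root to a node $u$ at level $2\ell j\le2n$. The \emph{data of round $i$} consist of the rewards in the two levels below $u_{2i}$, together with the whole subtrees of the grandchildren of $u_{2i}$ other than $u_{2i+2}$. The data of different rounds are independent of each other and of the subtree of $u$.

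Cut the path into $j$ \emph{segments} of $\ell$ rounds each. Let $\cG_b$ be the event $\cG$ for segment $b$. Let $\cL_b$ be the event that the path obtained from segment $b$ by deleting its first and last rounds is live. A node which is blocked for this shorter path is also blocked for the whole segment. So by Lemma \ref{lem:cutoff},
\begin{equation}\label{eq:chain}
\{u\text{ is visited}\}\subset\bigcap_{b=1}^j\big(\cL_b\cup\cG_b^c\big).
\end{equation}
The event $\cG_b$ depends only on the data of the rounds in segment $b$. The event $\cL_b$ depends only on those rounds other than the first and last. By Lemma \ref{lem:live} and symmetry between paths,
\begin{equation}\label{eq:livecount}
d^{2\ell}\,\P(\cL_b)\le4\ell d^{\ell+4}.
\end{equation}
Let $N_j$ be the number of visited nodes at level $2\ell j$. Then
\begin{equation}\label{eq:total}
N\le d^{2\ell}\sum_{0\le j\le n/\ell}N_j.
\end{equation}

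\begin{proof}[Proof of Theorem \ref{thm:search}(a)]
By \eqref{eq:good}, $d^{2\ell}\P(\cG_b^c)\le1$ for all large $k$. Then \eqref{eq:chain}, \eqref{eq:livecount} and independence give $\E N_j\le(4\ell d^{\ell+4}+1)^j$. By \eqref{eq:total}, and since $k(n)=o(n)$,
\[
\limsup_{n\to\infty}\big(\E T_{n,k(n)}\big)^{1/(2n)}\le\big(4\ell d^{\ell+4}+1\big)^{1/(2\ell)}.
\]
Let $\ell\to\infty$, and recall that $T_{n,k}\ge d^n$.
\end{proof}

\subsection{The bound up to a constant factor}
We now assume the exponential moments of Theorem \ref{thm:search}(b). The idea is that, along most visited paths, the value moves away from the window $[\alpha,\beta]$ at a linear rate. Far from the window, the order of the moves no longer matters.

Since $d\geq2$, we have the following elementary fact:
\begin{equation}\label{eq:second}
\parbox{0.8\textwidth}{the value of a node at an even level lies between the second smallest and the second largest of the values of its grandchildren.}
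\end{equation}

\begin{lemma}\label{lem:tails}
We have $\sup_n\E e^{\kappa_0|W_{2n}-\gamma n|}<\infty$.
\end{lemma}

\begin{proof}
Let $A_n=|W_{2n}-\gamma n|$. By \eqref{eq:second}, $A_{n+1}$ is stochastically at most $\zeta+A_n^*$. Here $A_n^*$ is the second largest of $d^2$ independent copies of $A_n$, and $\zeta$ is an independent variable, equal to $|\gamma|$ plus the sum of the moduli of $d+d^2$ rewards.

We have $\P(A_n^*>x)\le d^4\P(A_n>x)^2$. By tightness, for any $\eps>0$ there is $B$ such that this is at most $\eps\P(A_n>x)$ for all $x\ge B$ and all $n$. So
\[
\E e^{\kappa_0A_{n+1}}\le\E e^{\kappa_0\zeta}\,\big(e^{\kappa_0B}+\eps\,\E e^{\kappa_0A_n}\big).
\]
Choose $\eps$ with $\eps\,\E e^{\kappa_0\zeta}<1$.
\end{proof}

The \emph{regret} of the step from $u_i$ to $u_{i+1}$ is $r_i=|Y(u_{i+1})-Y(u_i)|$. The step is a \emph{mistake} if $r_i>0$ and $u_{i+1}$ comes before the best child of $u_i$ in the search order. Let $\Reg(u)$ be the total regret along the path from the root to $u$, and let $\Err(u)$ be the total regret of the mistakes on that path.

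\begin{lemma}\label{lem:regret}
There is $c>0$, depending only on $d$ and $\nu$, such that the expected number of nodes $u$ at level $l$ with $\Reg(u)\le2cl$ is at most $1+d^{l/4}$.
\end{lemma}

\begin{proof}
Choose $x\in(0,1)$ with $1+dx\le d^{1/8}$, and then $\eta>0$ with $x^{-2\eta}\le d^{1/8}$. The number of paths of length $l$ with at most $2\eta l$ steps of positive regret is at most
\[
\sum_{i\le2\eta l}\binom li d^i\le x^{-2\eta l}(1+dx)^l\le d^{l/4}.
\]

Call step $i$ a near-tie if a sibling of $u_{i+1}$ has value within $\delta$ of $Y(u_{i+1})$. For a fixed path, this event is determined by the subtree of $u_i$. Given the subtree of $u_{i+1}$, it has probability at most $d\,\omega(2\delta)$. Revealing the path from the bottom up, the probability of at least $\eta l$ near-ties is at most $2^l(d\,\omega(2\delta))^{\eta l}$. This is at most $d^{-l}$ if $\delta$ is small.

A path with fewer than $\eta l$ near-ties and total regret at most $\eta\delta l$ has at most $2\eta l$ steps of positive regret. So $c=\eta\delta/2$ will do.
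\end{proof}

For a visited node $u$, let $D(u)$ be the distance from $Y(u)$ to $[\alpha(u),\beta(u)]$.

\begin{lemma}\label{lem:margin}
Every visited node satisfies $D(u)\ge\Reg(u)-2\Err(u)$.
\end{lemma}

\begin{proof}
The windows shrink along the path, so always $D(u_{i+1})\ge D(u_i)-r_i$. It suffices to show that $D(u_{i+1})\ge D(u_i)+r_i$ if $r_i>0$ and the step is not a mistake.

Say $u_i$ is a Max node. Its best child comes before $u_{i+1}$, so $\alpha(u_{i+1})\ge\max(\alpha(u_i),Y(u_i))$. Since $u_{i+1}$ is visited, $Y(u_i)<\beta(u_i)$, and hence $D(u_i)=(\alpha(u_i)-Y(u_i))_+$. Therefore
\[
D(u_{i+1})\ge\alpha(u_{i+1})-Y(u_{i+1})\ge D(u_i)+r_i.
\]
Min nodes are symmetric.
\end{proof}

For a node $u$ at least $2\ell$ levels above the leaves, let $\osc(u)$ be the maximum of $|Y(w)-Y(u)|$ over the descendants $w$ at most $2\ell$ levels below $u$. Put $\kappa=\kappa_0/32$.

\begin{lemma}\label{lem:weight}
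There is a constant $C$ with the following property. For each $\ell\ge3$ there is $C_\ell$ such that, for all large $k$ and all $j,n$ with $(j+1)\ell\le n$,
\[
\E\sum_{u}e^{\kappa(\Err(u)+\osc(u))}\le C_\ell\,(C\ell d^\ell)^j,
\]
where the sum is over the visited nodes at level $2\ell j$.
\end{lemma}

\begin{proof}
Fix a path to a node $u$ at level $2\ell j$. Put $\mu_i=S(u_{2i})+\gamma(n-i)$. For $i<\ell j$ let
\[
s_i=|\mu_{i+1}-\mu_i|+\max_w|Y(w)-\mu_i|,
\]
where $w$ runs over the grandchildren of $u_{2i}$ other than $u_{2i+2}$. Let $s_{\ell j}=|Y(u)-\mu_{\ell j}|$. For $i<\ell j$, the variable $s_i$ depends only on the data of round $i$. By Lemma \ref{lem:tails}, $\E e^{16\kappa s_i}\le M_0$ for a constant $M_0$ independent of $i,n,\ell$ and $k$.

By \eqref{eq:second}, $|Y(u_{2i})-\mu_i|\le s_i$ for all $i\le\ell j$. So for $i<\ell j$, all the grandchildren of $u_{2i}$ have values within $s_i+s_{i+1}$ of $\mu_i$, and
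\begin{equation}\label{eq:round}
r_{2i}+r_{2i+1}\le4(s_i+s_{i+1}).
\end{equation}

Consider segment $b$, consisting of rounds $i_0,\dots,i_1$, and let $Y^\pm$ refer to this segment. On $\cG_b$ its mistakes occur only at unblocked nodes, by Lemma \ref{lem:cutoff}. The difference $Y^+(u_i)-Y(u_i)$ is non-negative, and cannot increase as we move up the path. At an unblocked Max node $u_i$ it drops by $r_i$, because $Y^+(u_i)=Y^+(u_{i+1})$ and $Y(u_i)=Y(u_{i+1})+r_i$. The same holds for $Y-Y^-$ at unblocked Min nodes. So on $\cG_b$, the mistakes in rounds $i_0,\dots,i_1-1$ have total regret at most
\[
Y^+(u_{2i_1})-Y^-(u_{2i_1})\le2s_{i_1},
\]
where we used \eqref{eq:second} again.

For the last round, and for all rounds when $\cG_b$ fails, we use \eqref{eq:round}. Charge the term $4s_{i_1+1}$ to the next segment. This gives
\[
\Err(u)\le\sum_{b=1}^jE_b+4s_{\ell j},\qquad
E_b=\begin{cases}8(s_{i_0}+s_{i_1})&\text{on }\cG_b,\\ 8(s_{i_0}+\dots+s_{i_1})&\text{on }\cG_b^c.\end{cases}
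\]
The event $\cL_b$ is independent of $(s_{i_0},s_{i_1})$. By \eqref{eq:livecount} and the Cauchy--Schwarz inequality,
\[
d^{2\ell}\,\E\big[\one_{\cL_b\cup\cG_b^c}\,e^{\kappa E_b}\big]\le4\ell d^{\ell+4}M_0^2+d^{2\ell}\,\P(\cG_b^c)^{1/2}M_0^{\ell/2}.
\]
By \eqref{eq:good}, this is at most $C\ell d^\ell$ for large $k$, with $C=5d^4M_0^2$.

Finally, $4s_{\ell j}+\osc(u)$ depends only on the subtree of $u$. It is at most $6\max_w|Y(w)-\mu_{\ell j}|$, where $w$ runs over the descendants $2\ell$ levels below $u$. So $\E e^{\kappa(4s_{\ell j}+\osc(u))}\le C_\ell$, by Lemma \ref{lem:tails}. Now use \eqref{eq:chain} and the independence of the segments, and sum over the $d^{2\ell j}$ paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:search}(b)]
The constants $c$, $\kappa$ and $C$ do not depend on $\ell$ or $k$. Choose $\ell\ge3$ with $C\ell e^{-2\kappa c\ell}\le1/2$, and then take $k$ large enough for Lemma \ref{lem:weight}.

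Let $(j+1)\ell\le n$. Call a visited node $u$ at level $l=2\ell j$ \emph{quiet} if $D(u)>\osc(u)$. Then the values in the next $2\ell$ levels below $u$ are either all less than $\alpha(u)$, or all greater than $\beta(u)$. By \eqref{eq:visit}, one of the two players has only a single child visited at each of their visited nodes in these levels. So at most $d^\ell$ nodes are visited $2\ell$ levels below $u$. If $N_j^*$ counts the visited nodes at level $l$ which are not quiet, we obtain
\begin{equation}\label{eq:quiet}
N_{j+1}\le d^\ell N_j+d^{2\ell}N_j^*.
\end{equation}

By Lemma \ref{lem:margin}, a visited node which is not quiet has $\Reg(u)\le2\Err(u)+\osc(u)$. So either $\Reg(u)\le2cl$ or $\Err(u)+\osc(u)\ge cl$. Lemmas \ref{lem:regret} and \ref{lem:weight} give
\[
\E N_j^*\le1+d^{\ell j/2}+C_\ell\,e^{-2\kappa c\ell j}(C\ell d^\ell)^j\le2d^{\ell j/2}+C_\ell\,2^{-j}d^{\ell j}.
\]
Thus $\sum_jd^{-\ell j}\E N_j^*$ is bounded uniformly in $n$. By \eqref{eq:quiet}, so is $d^{-\ell j}\E N_j$. Now \eqref{eq:total} gives $\E N=O(d^n)$, and $T_{n,k}\le d^{2k+1}N$ completes the proof.
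\end{proof}

\end{document}
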